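\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gt}[1]{\mathfrak{#1}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lab}{\langle}
\newcommand{\rab}{\rangle}

\begin{document}

\title{\sc Lattice Super Vertex Algebras and the Module Problem for Umbral Moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

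\begin{abstract}
Umbral moonshine assigns meromorphic Jacobi forms of weight one to the elements of twenty-three finite groups. For two of these groups, Duncan and O'Desky realized the forms as traces on twisted modules for super vertex operator algebras. We do this for all twenty-three, including the Mathieu group $M_{24}$. In each case the algebra is simple, the whole umbral group acts faithfully on it, and the canonically twisted module is irreducible. We realize the umbral mock modular forms and the twined K3 elliptic genera in a similar way. These results follow from a general theorem: any family of weight zero Jacobi forms whose coefficients are virtual characters of a finite group arises from one irreducible twisted module for a lattice super vertex algebra. The construction takes the known integrality of the umbral coefficients as input, and it is not canonical.
\end{abstract}

\setcounter{tocdepth}{1}
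\tableofcontents

%----------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%----------------------------------------------------------------------

Mathieu moonshine began when Eguchi--Ooguri--Tachikawa \cite{EOT} found dimensions of representations of $M_{24}$ in the elliptic genus of a K3 surface. Cheng--Duncan--Harvey \cite{UM,MUM,CDH} recognized it as one of twenty-three cases of {\em umbral moonshine}. Each Niemeier root system $X$ determines a finite group $G^X$, and each $g\in G^X$ determines a vector-valued mock modular form $H^X_g$, and with it a meromorphic Jacobi form $\psi^X_g$ of weight $1$. Gannon \cite{Gan} and Duncan--Griffin--Ono \cite{DGO} proved that the $H^X_g$ are graded characters of $G^X$. Their arguments supply no algebra for $G^X$ to act on. The {\em meromorphic module problem}, posed by Duncan--O'Desky \cite{DO}, asks for a super vertex operator algebra with an action of $G^X$, and a twisted module on which the trace functions are the $\psi^X_g$.

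Duncan--O'Desky solved this problem for $A_6^{\oplus4}$ and $A_{12}^{\oplus2}$, using Clifford modules and Weyl modules. For $A_3^{\oplus8}$ and $A_4^{\oplus6}$ they treated maximal subgroups, and asked whether a modification of their method could treat the whole groups. Cheng--Duncan \cite{CD} solved a half-integral index version for $D_6^{\oplus4}$, $D_8^{\oplus3}$, $D_{12}^{\oplus2}$ and $D_{24}$. Modules for the mock modular forms were constructed for $E_8^{\oplus3}$ by Duncan--Harvey \cite{DH}, and for $D_4^{\oplus6}$ by Anagiannis--Cheng--Harrison \cite{ACH}, who also indicated how to recover the functions of five more cases. Cheng--Sgroi \cite{CS} treated the lambencies $8$, $12$ and $16$ with cone vertex algebras on which the groups act trivially, and Beneish \cite{Ben} treated certain subgroups of $M_{24}$. To our knowledge no construction with an action of the whole group was known for any of $A_1^{\oplus24}$, $A_2^{\oplus12}$, $A_3^{\oplus8}$ and $A_4^{\oplus6}$.

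Here we treat all twenty-three cases by one argument. For each $X$ we construct a simple super vertex operator algebra $W^X$ with a faithful action of $G^X$, and an irreducible canonically twisted module $W^X_\tw$, such that
\begin{gather}\label{eqn:intro}
\psi^X_g=\tr\bigl(gJ_{\gt e}(0)(-1)^Fy^{J(0)}q^{L(0)-\frac c{24}}\big|W^X_\tw\bigr)
\end{gather}
for every $g\in G^X$ (see Theorem \ref{thm:mero}). The algebra is the tensor product of a Clifford module, a lattice super vertex algebra $V_\Lambda$ and a Weyl module. This shape, and the insertion of the zero mode $J_{\gt e}(0)$, come from \cite{DO}, where in effect $\Lambda=\ZZ^n$. We allow other positive definite lattices, and we use $g$ where \cite{DO} uses $g+g^{-1}$. The second change is necessary: the two cases solved in \cite{DO} are the only ones of pure type A for which $g+g^{-1}$ can work (see Proposition \ref{prop:nogo}). We also obtain the components of the $H^X_g$ from irreducible twisted modules (see Theorem \ref{thm:mock}), and we obtain all the twined K3 elliptic genera of Mathieu moonshine from a lattice super vertex algebra with an action of $M_{24}$ (see Corollary \ref{cor:K3}).

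These results are consequences of Theorem \ref{thm:general}, which applies to any finite group. Its proof has two parts. First we write any Jacobi form of weight $0$ with integer coefficients as an integer combination of theta series, divided by a power of $\eta$. For this we combine the $q$-expansion principle over $\ZZ$ with Streng's formulas \cite{Str} for the Tate normal form. Such a combination corresponds to a reducible module. In the second part we turn it into a single lattice coset, by gluing on auxiliary cosets that we call switches, whose supertraces kill every unwanted term. The group acts by permuting the switches. A cancellation of this kind for the lattice $\sqrt3\ZZ$ underlies the work of Gaiotto--Johnson-Freyd \cite{GJF} on ternary codes.

Our construction is less concrete than those of \cite{DO}. The lattices have large rank and depend on choices, and the traces involve much cancellation between even and odd vectors. We use the fact, proved in \cite{Gan,DGO}, that the umbral coefficients are virtual characters, and we do not explain it. So we settle the existence of these algebras, but not the question of finding natural ones. Indeed, Theorem \ref{thm:general} shows that simplicity, irreducibility and faithfulness do not distinguish the umbral forms from other integral families. It is reasonable to ask in addition that the algebra be self-dual, which for $V_\Lambda$ means that $\Lambda$ is unimodular. We have not achieved this. One expects such an algebra to produce the twisted sectors of generalised umbral moonshine \cite{CLW} as well.

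The paper is organized as follows. We fix notation for super vertex algebras in \S\ref{sec:va}, and state what we need about the $\psi^X_g$ in \S\ref{sec:jf}. The two parts of the main argument occupy \S\ref{sec:theta} and \S\ref{sec:sw}. The main results are stated and proved in \S\ref{sec:moon}.

%----------------------------------------------------------------------
\section{Super Vertex Algebras}\label{sec:va}
%----------------------------------------------------------------------

In this section we collect the standard constructions that we use. A twisted module is {\em canonically twisted} if the twisting automorphism is $e^{2\pi iL(0)}$. Modules are $\ZZ/2$-graded, $(-1)^F$ is the parity operator, and tensor products obey the usual sign rule. Actions of a group on a super vertex operator algebra and on a twisted module for it are {\em compatible} if they preserve parity, the Virasoro element and the vertex operators.

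We write $\ex(x):=e^{2\pi ix}$, $q:=\ex(\tau)$ and $y:=\ex(z)$ for $\tau$ in the upper half-plane $\HH$ and $z\in\CC$, and set
\begin{gather}
\eta(\tau):=q^{\frac1{24}}\prod_{n>0}(1-q^n),\qquad
\vartheta(\tau,z):=q^{\frac18}y^{\frac12}\prod_{n>0}(1-y^{-1}q^{n-1})(1-yq^n)(1-q^n).
\end{gather}
The ring of virtual characters of a finite group $G$ is denoted $R(G)$.

\subsection{Clifford and Weyl Modules}\label{sec:va:cw}

We need only the smallest cases of the constructions in \S2 of \cite{DO}. Let $\gt e$ and $\gt b$ be polarized $2$-dimensional complex vector spaces, with non-degenerate forms that are symmetric and anti-symmetric, respectively. Write $A(\gt e)$ for the Clifford module super vertex operator algebra of $\gt e$, and $A^\vee(\gt b)$ for the Weyl module of $\gt b$, which is purely even. These algebras are simple, with central charges $1$ and $-1$. They have primary currents $\jmath_{\gt e}$ and $\jmath_{\gt b}$ of levels $1$ and $-1$, whose zero modes $J_{\gt e}(0)$ and $J_{\gt b}(0)$ grade them by $\ZZ$. They have irreducible canonically twisted modules $A(\gt e)_\tw$ and $A^\vee(\gt b)_\tw$.

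The trace of $(-1)^Fy^{J_{\gt e}(0)}q^{L(0)-\frac c{24}}$ on $A(\gt e)_\tw$ is $\vartheta(\tau,z)/\eta(\tau)$. Differentiating at $z=0$ gives
\begin{gather}\label{eqn:cliff}
\tr\bigl(J_{\gt e}(0)(-1)^Fq^{L(0)-\frac c{24}}\big|A(\gt e)_\tw\bigr)=\eta(\tau)^2.
\end{gather}
For $k$ a positive integer and $0<-k\Im(z)<\Im(\tau)$ we have the absolutely convergent expansion
\begin{gather}\label{eqn:weyl}
\tr\bigl(y^{kJ_{\gt b}(0)}q^{L(0)-\frac c{24}}\big|A^\vee(\gt b)_\tw\bigr)=\frac{\eta(\tau)}{\vartheta(\tau,kz)}.
\end{gather}

\subsection{Lattice Modules}\label{sec:va:lat}

By a {\em space} we mean a finite-dimensional rational vector space $E$ with a positive definite rational bilinear form $\lab\cdot\,,\cdot\rab$. We write $x^2$ for $\lab x,x\rab$. Lattices in $E$ have full rank, and a {\em coset} is a set $\Lambda+s$, for $\Lambda$ a lattice and $s\in E$. A {\em step function} on $E$ is a finite linear combination of indicator functions $1_S$ of cosets. Given a step function $w$ and a vector $\jmath\in E$ we define
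\begin{gather}\label{eqn:Z}
Z(w):=\frac1{\eta(\tau)^{\dim E}}\sum_{x\in E}w(x)y^{\lab\jmath,x\rab}q^{x^2/2}.
\end{gather}
We take $\jmath=0$ when no vector is specified. Note that $Z$ is multiplicative with respect to orthogonal sums of spaces.

A {\em signed coset} is a coset $S=\Lambda+s$ of an integral lattice, with a function $\epsilon:S\to\{\pm1\}$, such that
\begin{gather}\label{eqn:signed}
2\lab s,\lambda\rab\in\lambda^2+2\ZZ,\qquad\epsilon(x+\lambda)=(-1)^{\lambda^2}\epsilon(x)
\end{gather}
for $\lambda\in\Lambda$ and $x\in S$. For a coset $S'\subset S$ we set $Z(S'):=Z(\epsilon1_{S'})$. One example is $\ZZ+\frac12$, with $\epsilon(k+\frac12)=(-1)^k$. Another is $K+s$ with $\epsilon=1$, where $K$ is an even lattice and $s$ lies in the dual lattice $K^*$. We call the latter an {\em even coset}. Products of signed cosets are signed cosets, and so is any coset contained in a signed coset.

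Let $D$ be a finite abelian group. A map $\pi:S\to D$ is {\em affine} if $\pi(x+\lambda)=\pi(x)+\pi'(\lambda)$ for some homomorphism $\pi':\Lambda\to D$. A {\em labelling} of $S$ is a surjective affine map.

An integral lattice $\Lambda$ in $E$ defines a simple super vertex operator algebra $V_\Lambda=\bigoplus_{\lambda\in\Lambda}\cF_\lambda$ with central charge $\dim E$. Here $\cF_x$ is the Fock module of weight $x$ for the Heisenberg algebra of $\gt h:=E\otimes\CC$, and $\cF_\lambda$ has the parity of $\lambda^2$. We regard $\gt h$ as a space of currents in $V_\Lambda$. For $S=\Lambda+s$, the sum $V_S=\bigoplus_{x\in S}\cF_x$ is an irreducible twisted $V_\Lambda$-module (see \cite{Kac,BK}). The first condition in (\ref{eqn:signed}) says that $V_S$ is canonically twisted, and the second says that we may let $(-1)^F$ act on $\cF_x$ as $\epsilon(x)$. Writing $J(0)$ for the zero mode of $\jmath$, we then have
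\begin{gather}
\tr\bigl((-1)^Fy^{J(0)}q^{L(0)-\frac c{24}}\big|V_S\bigr)=Z(S).
\end{gather}
Products of signed cosets correspond to tensor products of algebras and of modules. If $S'\subset S$ is a coset of $\Lambda'\subset\Lambda$, then the action of $V_{\Lambda'}$ on $V_{S'}$ is obtained by restricting that of $V_\Lambda$ on $V_S$.

%----------------------------------------------------------------------
\section{Meromorphic Jacobi Forms}\label{sec:jf}
%----------------------------------------------------------------------

In this section we recall the $\psi^X_g$ and pass from them to Jacobi forms without poles. General references are \cite{EZ,DMZ}. For $m$ a positive integer set
\begin{gather}
\theta_{m,r}(\tau,z):=\sum_{l\equiv r\bmod2m}y^lq^{\frac{l^2}{4m}},\qquad
\mu_{m,0}(\tau,z):=\sum_{k\in\ZZ}y^{2mk}q^{mk^2}\frac{yq^k+1}{yq^k-1}.
\end{gather}
A {\em weakly holomorphic Jacobi form} of weight $0$ and index $m$ is a function $\sum_{r\bmod2m}h_r(\tau)\theta_{m,r}(\tau,z)$ that is invariant for the weight $0$, index $m$ action of some congruence subgroup, where the $h_r$ are holomorphic on $\HH$ and meromorphic at the cusps. For a finite group $G$, an {\em integral family} of index $m$ is a collection $(\phi_g)_{g\in G}$ of such forms with expansions
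\begin{gather}
\phi_g=\sum_{n,l\in\ZZ}c_{n,l}(g)q^ny^l,\qquad c_{n,l}\in R(G).
\end{gather}

By work of Zwegers \cite{Zwe} (see also \cite{DMZ}) there are real analytic functions $\theta^*_r(\tau)$ for $r\bmod2m$, with $\theta^*_{-r}=-\theta^*_r$, such that
\begin{gather}
\hat\mu_{m,0}:=\mu_{m,0}+\sum_{r\bmod2m}\theta^*_r\theta_{m,r}
\end{gather}
transforms as a Jacobi form of weight $1$ and index $m$ for $SL_2(\ZZ)$. Up to a common constant, $\theta^*_r$ is the non-holomorphic Eichler integral of $\sum_{l\equiv r\bmod2m}lq^{l^2/4m}$.

Now let $X$ be a Niemeier root system with Coxeter number $m$. The umbral group $G^X$ is the automorphism group of the corresponding Niemeier lattice modulo its Weyl group. We use three facts about the forms $H^X_g=(H^X_{g,r})_{r\bmod2m}$ and the $2m\times2m$ matrices $\Omega_g=(\Omega_{g;r,s})$ that specify their shadows.
\begin{enumerate}
\item[(U1)] Each function $g\mapsto\Omega_{g;r,s}$ is a virtual character, and it vanishes unless $r^2\equiv s^2\bmod4m$.
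\item[(U2)] Set $\hat H^X_{g,r}:=H^X_{g,r}+\sum_s\Omega_{g;r,s}\theta^*_s$. Then $\sum_r\hat H^X_{g,r}\theta_{m,r}$ transforms as a Jacobi form of weight $1$ and index $m$ for a congruence subgroup, and the $\hat H^X_{g,r}$ grow at most exponentially at the cusps.
\item[(U3)] We have $H^X_{g,r}=-H^X_{g,-r}\in q^{-r^2/4m}\CC((q))$, and each coefficient of $H^X_{g,r}$ is a virtual character as a function of $g$.
\end{enumerate}
The first two are part of the specification of the $H^X_g$ (see \S5 of \cite{MUM} and \S B of \cite{DGO}). The entries of $\Omega_g$ are integer combinations of the twisted Euler characters of $X$. The third follows from the main theorems of \cite{Gan,DGO}.

To define $\psi^X_g$ we use the following operators on functions that obey the elliptic transformation law of index $m$:
\begin{gather}
(P_s\phi)(\tau,z):=\frac1{2m}\sum_{b\bmod2m}\ex\bigl(-\tfrac{bs}{2m}\bigr)\phi\bigl(\tau,z+\tfrac b{2m}\bigr),\qquad
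(T_a\phi)(\tau,z):=y^aq^{\frac{a^2}{4m}}\phi\bigl(\tau,z+\tfrac{a\tau}{2m}\bigr).
\end{gather}
They preserve that law, and depend only on the integers $s$ and $a$ modulo $2m$. The operator $P_s$ keeps the terms $y^l$ with $l\equiv s\bmod2m$, and $T_a$ sends $y^lq^{n+l^2/4m}$ to $y^{l+a}q^{n+(l+a)^2/4m}$. So $T_{r-s}P_s$ sends $\theta_{m,s}$ to $\theta_{m,r}$, and kills the other $\theta_{m,s'}$. The umbral meromorphic Jacobi forms are
\begin{gather}\label{eqn:psi}
\psi^X_g:=\sum_{r\bmod2m}H^X_{g,r}\theta_{m,r}-\sum_{r,s\bmod2m}\Omega_{g;r,s}T_{r-s}P_s\mu_{m,0}
\end{gather}
(cf.\ \S4 of \cite{MUM} and \S2.2 of \cite{CLW}). If $X=A_{m-1}^{\oplus d}$ then $\Omega_g$ is diagonal, with the Euler character $\chi_g$ in the even positions and $\bar\chi_g$ in the odd ones, and (\ref{eqn:psi}) is the function $\psi^{(m)}_g$ of \cite{DO}. The shadow of $H^X_g$ determines only the differences $\Omega_{g;r,s}-\Omega_{g;r,-s}$. Our constructions apply to every choice of matrices that satisfies (U1) and (U2).

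The poles of $\psi^X_g$ are simple and lie in $\frac1{2m}(\ZZ\tau+\ZZ)$. So $\psi^X_g$ has a Fourier expansion in the domain
\begin{gather}
\cD:=\{(\tau,z)\mid0<-2m\Im(z)<\Im(\tau)\}.
\end{gather}

\begin{lemma}\label{lem:phi}
The functions $\phi^X_g:=\psi^X_g(\tau,z)\vartheta(\tau,2mz)\eta(\tau)^{-3}$ form an integral family of index $m+2m^2$.
\end{lemma}

\begin{proof}
The right-hand side of (\ref{eqn:psi}) is unchanged if we replace $H^X_{g,r}$ by $\hat H^X_{g,r}$ and $\mu_{m,0}$ by $\hat\mu_{m,0}$, because the added terms cancel. The operators $T_{r-s}P_s$ are combinations of index $m$ translations by $2m$-torsion points, so they commute with $\Gamma(4m)$ (cf.\ \S1 of \cite{EZ}). By (U2), then, $\psi^X_g$ has weight $1$ and index $m$ for a congruence subgroup, and grows at most exponentially at the cusps. The function $\vartheta(\tau,2mz)\eta(\tau)^{-3}$ is a weak Jacobi form of weight $-1$ and index $2m^2$, and it vanishes on $\frac1{2m}(\ZZ\tau+\ZZ)$. Hence $\phi^X_g$ is a weakly holomorphic Jacobi form of weight $0$ and the stated index.

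The expansion of $\mu_{m,0}$ in any strip between its poles has integer coefficients. If $r^2\equiv s^2\bmod4m$ it follows that the expansion of $T_{r-s}P_s\mu_{m,0}$ in $\cD$ has integer coefficients and integer exponents. By (U1) and (U3), the expansion of $\psi^X_g$ in $\cD$ has integer exponents and coefficients in $R(G^X)$. Each coefficient of $\phi^X_g$ is therefore an absolutely convergent sum of virtual characters. Such a sum is finite, since $R(G^X)$ is discrete.
\end{proof}

%----------------------------------------------------------------------
\section{Theta Series}\label{sec:theta}
%----------------------------------------------------------------------

In this section we show that every integral family has the form $Z(w)$, for an $R(G)$-valued step function $w$ supported on one even coset.

\subsection{Modular Units}\label{sec:theta:units}

Let $N\geq4$ be even. Set $u_n:=\eta(n\tau)/\eta(\tau)$ for $n>0$, and for $r\in\ZZ$ set
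\begin{gather}\label{eqn:tr}
\begin{split}
t_r&:=\frac1{\eta(\tau)}\sum_{n\in\ZZ}(-1)^nq^{\frac{(Nn+r-N/2)^2}{2N}}\\
&\phantom{:}=\frac{q^{(r-N/2)^2/2N}}{\eta(\tau)}\prod_{n>0}(1-q^{Nn})(1-q^{Nn-r})(1-q^{Nn-N+r}).
\end{split}
\end{gather}
The second expression comes from the Jacobi triple product identity. It shows that $t_r$ and $t_r^{-1}$ are holomorphic on $\HH$ with integer coefficients when $0<r<N$, and that
\begin{gather}\label{eqn:trel}
t_N=0,\qquad t_{N-r}=t_r,\qquad\prod_{0<r<N}t_r=u_N^{N-3}.
\end{gather}

\begin{lemma}\label{lem:units}
There are numbers $c_d\in\{0,\pm1\}$ for $d\in\ZZ/N$, depending only on $N$, with the following property. Let $f=u_2^{-k}\prod_{0<r<N}t_r^{e_r}$, where $k\geq0$ and the $e_r$ are arbitrary integers. Then there is an even coset $S$ with a labelling $\pi:S\to\ZZ/N$ such that
\begin{gather}
f=\sum_{d\in\ZZ/N}c_dZ(\pi^{-1}(d)).
\end{gather}
\end{lemma}

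\begin{proof}
Set $\zeta:=\ex(\frac1N)$. Call a series {\em cyclotomic} if it equals $Z(\zeta^\pi1_S)$ for some even coset $S$ and affine map $\pi:S\to\ZZ/N$. A product of cyclotomic series is cyclotomic: multiply the cosets and add the maps. Each $t_r$ is cyclotomic by (\ref{eqn:tr}), with the lattice $\sqrt N\ZZ$.

Set $\Theta(x,q):=\sum_{k\in\ZZ}(-x)^kq^{k^2/2}$. The triple product identity gives
\begin{gather}
\prod_{j=1}^n\Theta\bigl(\ex(\tfrac jn)x,q\bigr)=\frac{\eta(\tau)^n}{\eta(n\tau)}\Theta(x^n,q^n).
\end{gather}
Taking constant terms in $x$ we obtain
\begin{gather}
u_n^{-1}=\frac1{\eta(\tau)^{n-1}}\sum_{k\in A_{n-1}}\ex\Bigl(\tfrac1n\sum_jjk_j\Bigr)q^{k^2/2},
\end{gather}
where $A_{n-1}$ is the even lattice of vectors in $\ZZ^n$ with coordinate sum zero. So $u_2^{-1}$ and $u_N^{-1}$ are cyclotomic, and for $u_N^{-1}$ the map to $\ZZ/N$ is surjective. By (\ref{eqn:trel}) we have $f=u_2^{-k}u_N^{-j(N-3)}\prod_rt_r^{e_r+j}$ for every $j$. Taking $j$ large we conclude that $f=\sum_d\zeta^dZ(\pi^{-1}(d))$ for a labelling $\pi$ of an even coset.

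There is an additive map $\rho:\ZZ[\zeta]\to\ZZ$ with $\rho(1)=1$ that takes only the values $0$ and $\pm1$ on powers of $\zeta$. For a root of unity of prime power order, take the coefficient of $1$ with respect to the power basis. In general $\ZZ[\zeta]$ is a tensor product of such rings, and we take the product of these maps. Set $c_d:=\rho(\zeta^d)$. Since $f$ and the $Z(\pi^{-1}(d))$ have integer coefficients, the lemma follows when we apply $\rho$ to each coefficient.
\end{proof}

\subsection{Modular Functions}\label{sec:theta:fns}

Let $\cT$ be the set of functions $Z(w)$ on $\HH$, where $w$ is an integer-valued step function on one of the standard spaces $\QQ^{4k}$, and $\jmath=0$.

For any space $E$, the space $E^{\oplus4}$ is isometric to a standard one. To see this, diagonalize $E$, and use the fact that every positive rational number is the norm of a rational quaternion. So $Z(w)^4\in\cT$ for an integer-valued step function $w$ on any space. Euler's identity $\eta(\tau)=\sum_k(-1)^kq^{(6k+1)^2/24}$ now shows that $u_n^4\in\cT$ for all $n$. In particular $1=u_1^4$ is realized on $\QQ^4$. Multiplying by it, we can realize any finite subset of $\cT$ on a common space. Hence $\cT$ is a ring. It is an integral domain, because its elements are holomorphic functions on $\HH$.

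We will use the $q$-expansion principle in the following form (see Chapter II of \cite{Katz}, and \S\S9.3, 12.3 of \cite{DI}). For $N\geq5$, elliptic curves with an embedding of the group scheme $\mu_N$ have a fine moduli scheme $\cY_N$, which is a smooth affine curve over $\ZZ$ with geometrically irreducible fibres. Evaluation at $(\CC^*/q^\ZZ,\mu_N\subset\CC^*)$ identifies the coordinate ring of $\cY_N$ with the ring of weakly holomorphic modular functions for $\Gamma_1(N)$ whose expansions lie in $\ZZ((q))$. It is important for us that $N$ is not inverted here. With rational coefficients, generation of this ring by modular units is Theorem 5.1 of \cite{Str}.

\begin{proposition}\label{prop:fns}
Let $h$ be a weakly holomorphic modular function for a congruence subgroup, with expansion in $q^\alpha\ZZ((q))$ for some $\alpha\in\QQ$. Then $h\in\cT$.
\end{proposition}

\begin{proof}
We first find some units in $\cT$. Let $N\geq4$ be even. The $t_r$ are all defined on the same $1$-dimensional space, so any product of four of them lies in $\cT$. Also $(t_1\cdots t_{N-1})^{-4}\in\cT$ by Lemma \ref{lem:units}. Hence every Laurent monomial in $t_1,\dots,t_{N-1}$ of total degree divisible by $4$ is a unit in $\cT$. By (\ref{eqn:trel}), $u_N^4$ is a unit too.

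Choose $N$ so that $2N\alpha\in\ZZ$. The unit $t_{N/2+1}/t_{N/2}$ lies in $q^{1/2N}(1+q\ZZ[[q]])$. It is a quotient of unary theta series with no zeros in $\HH$, so it and its inverse are weakly holomorphic modular functions for a congruence subgroup. After multiplying $h$ by a power of it we may assume that $\alpha=0$. Then $h$ is invariant under $\tau\mapsto\tau+1$, and so under $\Gamma_1(N)$ for a new even $N\geq6$, which we now fix.

For $\tau\in\HH$ consider the elliptic curve $\CC^*/q^{N\ZZ}$ and its point $q$ of order $N$. This pair has a unique Tate normal form
\begin{gather}\label{eqn:tate}
\mathsf y^2+(1-\gamma)\mathsf x\mathsf y-\beta\mathsf y=\mathsf x^3-\beta\mathsf x^2,\qquad P=(0,0),
\end{gather}
where $\beta$ and $\gamma$ are functions of $\tau$. Let $\Delta$ be the discriminant of (\ref{eqn:tate}), and let $p_n\in\ZZ[\beta,\gamma]$ be the value at $P$ of the $n$-th division polynomial. Then $p_2=-\beta$ and $p_4=\beta^5\gamma$. Lemma 3.3 of \cite{Str}, with $N\tau$ in place of $\tau$, states that
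\begin{gather}
p_n=\kappa^{n^2-1}\frac{t_n}{t_1}\quad(0<n<N),\qquad\Delta=\Bigl(\frac{\kappa t_1}{u_N}\Bigr)^{12},\qquad\text{where }\kappa:=\frac{t_1^2t_3}{t_2^3}.
\end{gather}
So $\Delta$ and $p_1,\dots,p_{N-1}$ are units in $\cT$, and $\beta,\gamma\in\cT$.

Thus (\ref{eqn:tate}) defines an elliptic curve $\mathcal E$ over $\cT$ with a section $P$. We have $NP=0$, because $p_N=0$ and $\cT$ is a domain. The section has exact order $N$ in every fibre, because $p_1,\dots,p_{N-1}$ are units. So $P$ embeds $\ZZ/N$ in $\mathcal E$. Cartier duality identifies the kernel of the dual of $\mathcal E\to\mathcal E/\lab P\rab$ with $\mu_N$, and so $\mathcal E/\lab P\rab$ defines a $\cT$-valued point of $\cY_N$. Its specialization at $\tau\in\HH$ is $(\CC^*/q^\ZZ,\mu_N\subset\CC^*)$. By the $q$-expansion principle $h$ is a regular function on $\cY_N$. Its value at our $\cT$-valued point is an element of $\cT$ that agrees with $h$ at every $\tau$.
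\end{proof}

\subsection{Jacobi Forms}\label{sec:theta:jac}

The step functions given by Proposition \ref{prop:fns} need not be supported on a coset of an integral lattice. We correct this by adding coordinates.

\begin{proposition}\label{prop:even}
Let $(\phi_g)_{g\in G}$ be an integral family of index $M$. Then there are an even coset $S_0$, a vector $\jmath$ with $\jmath^2=2M$ and $\lab\jmath,S_0\rab\subset\ZZ$, and an $R(G)$-valued step function $w$ supported on $S_0$, such that the value of $Z(w)$ at $g$ is $\phi_g$ for all $g\in G$.
\end{proposition}

\begin{proof}
We may assume that the family is not zero. Write $\phi_g=\sum_\chi\chi(g)\phi_\chi$, where $\chi$ runs over the irreducible characters of $G$. By the orthogonality relations, each $\phi_\chi=\sum_rh_{\chi,r}\theta_{M,r}$ is a weakly holomorphic Jacobi form with integer coefficients. The functions $\theta_{M,r}/\eta$ are linearly independent in $z$, and have weight $0$ for a congruence subgroup. So Proposition \ref{prop:fns} applies to the functions $\eta h_{\chi,r}$, and we can realize all of them on one space $\QQ^{4k}$. Also $\theta_{M,r}/\eta=Z(1_{(\ZZ+r/2M)\jmath})$ on the line spanned by a vector $\jmath$ with $\jmath^2=2M$. Multiplying and summing, we obtain an $R(G)$-valued step function $w_0$ on $E:=\QQ^{4k}\oplus\QQ\jmath$ such that $Z(w_0)=\phi$, and $\lab\jmath,x\rab\in\ZZ$ on the support of $w_0$.

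Choose an even lattice $K_0$ in $E$ so small that $w_0$ is $K_0$-periodic, and $K_0^*$ contains $\jmath$ and the support of $w_0$. Then $x^2/2$ is constant modulo $\ZZ$ on each coset of $K_0$ in the support. Only integer powers of $q$ occur in $\phi$, so the cosets with $x^2/2-\frac1{24}\dim E\notin\ZZ$ contribute zero in total, and we discard them. Let $x_1,\dots,x_n$ represent the remaining cosets. Then $x_i^2-x_j^2\in2\ZZ$ for all $i$ and $j$.

Choose an even $N\geq4$ such that each $N(x_i-x_j)^2$ is an even integer. Choose subsets $Y_1,\dots,Y_n$ of a finite set $Y$, all of the same size $p$, such that $N$ divides $p$ and
\begin{gather}
|Y_i\cap Y_j|=\tfrac N2(x_i-x_j)^2\qquad(i\neq j).
\end{gather}
To do this, give each pair its own block of common elements, and then enlarge each $Y_i$ by elements that lie in no other. Set $z_i:=(x_i,N^{-1/2}1_{Y_i})$ in $E\oplus(\sqrt N\QQ)^Y$. For $i\neq j$ we have
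\begin{gather}\label{eqn:simplex}
(z_i-z_j)^2=\frac{2p}N\in2\ZZ,\qquad z_i^2-z_j^2=x_i^2-x_j^2\in2\ZZ.
\end{gather}
The $z_i$ lie in the dual of the even lattice $K_1:=K_0\oplus(\sqrt N\ZZ)^Y$. By (\ref{eqn:simplex}) and the polarization identity, $\lab z_i-z_1,z_j-z_1\rab$ and $\lab z_1,z_i-z_1\rab$ are integers. So $K_2:=K_1+\sum_i\ZZ(z_i-z_1)$ is even, and $K_2+z_1$ is an even coset that contains every $K_1+z_i$. It pairs integrally with $\jmath$.

Define a step function $w_1$ by setting $w_1(z_i+(\lambda,\sqrt Nk)):=(-1)^{\sum_ak_a}w_0(x_i)$ for $\lambda\in K_0$ and $k\in\ZZ^Y$, and $w_1:=0$ elsewhere. By (\ref{eqn:tr}) we have $Z(w_1)=f\phi$, where $f=t_{N/2+1}^{\,p}t_{N/2}^{|Y|-p}$. Lemma \ref{lem:units} gives an integer-valued step function $w_2$ on an even coset $S$ with $Z(w_2)=f^{-1}$. Take $S_0:=(K_2+z_1)\times S$ and $w:=w_1\otimes w_2$.
\end{proof}

%----------------------------------------------------------------------
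\section{Switches}\label{sec:sw}
%----------------------------------------------------------------------

Let $N\geq4$ be even, let $\sigma=\pm1$, and let $f$ be a function on $\HH$. A {\em switch} of modulus $N$, sign $\sigma$ and factor $f$ is a signed coset $B$ with a labelling $a:B\to\ZZ/N$ such that
\begin{gather}\label{eqn:switch}
Z(a^{-1}(0))=f,\qquad Z(a^{-1}(1))=\sigma f,\qquad Z(a^{-1}(j))=0\quad(j\neq0,1).
\end{gather}
We first explain how to use switches, and then construct them.

\subsection{Gluing}\label{sec:sw:glue}

Let $G$ be a finite group, and suppose we are given the following.
\begin{enumerate}
\item Switches $B_+$ and $B_-$ of modulus $N$, with signs $+1$ and $-1$, and with the same factor $f$.
\item An even coset $S_0$, a vector $\jmath$ in its space, and a labelling $\pi:S_0\to D$, where $ND=0$.
\item A $G$-set $I$ with $0<|I|\leq N$, and $G$-invariant functions $i\mapsto\sigma_i\in\{\pm1\}$ and $i\mapsto d_i\in D$.
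\item A monomial representation $ge_i=\nu(g,i)e_{gi}$ of $G$ on $\CC^I$, where $\nu(g,i)^N=1$.
\end{enumerate}
Set $\tilde S:=S_0\times\prod_{i\in I}B_{\sigma_i}$, and write $\tilde\Lambda$ for the lattice of this signed coset. Define
\begin{gather}\label{eqn:glue}
S:=\Bigl\{(x,(b_i))\in\tilde S\;\Big|\;\sum_ia(b_i)=1,\quad\pi(x)=\sum_ia(b_i)d_i\Bigr\}.
\end{gather}
This is a non-empty fibre of an affine map $\tilde S\to\ZZ/N\times D$. So it is a signed coset, for a sublattice $\Lambda$ of finite index in $\tilde\Lambda$.

Let $B$ be a switch, and let $a'$ be the linear part of its labelling. An $N$-th root of unity $\nu$ acts compatibly on the algebra and the module of $B$, by $\nu^{a'(\lambda)}$ on $\cF_\lambda$ and by $\nu^{a(b)}$ on $\cF_b$. We let $g\in G$ act on the tensor products $V_{\tilde\Lambda}$ and $V_{\tilde S}$ as follows. It acts trivially on the factor that belongs to $S_0$. It applies $\nu(g,i)$ to the $i$-th factor, and then moves that factor to position $gi$, with the usual sign rule. Since $\nu(gh,i)=\nu(g,hi)\nu(h,i)$, this defines compatible actions of $G$. The conditions in (\ref{eqn:glue}) are $G$-invariant, so these actions restrict to $V_\Lambda$ and $V_S$. They fix $\jmath$, and the action on $\gt h$ is faithful if the action on $I$ is.

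\begin{lemma}\label{lem:glue}
If $g\in G$ has cycles of lengths $k_1,\dots,k_t$ on $I$, then
\begin{gather}
\tr\bigl(g(-1)^Fy^{J(0)}q^{L(0)-\frac c{24}}\big|V_S\bigr)
=f(k_1\tau)\cdots f(k_t\tau)\sum_{i=gi}\sigma_i\nu(g,i)Z(\pi^{-1}(d_i)).
\end{gather}
\end{lemma}

\begin{proof}
Write $V_{i,j}$ for the sum of the $\cF_b$ with $b\in B_{\sigma_i}$ and $a(b)=j$. Then
\begin{gather}
V_S=\bigoplus_{(a_i)}V_{\pi^{-1}(\sum_ia_id_i)}\otimes\bigotimes_{i\in I}V_{i,a_i},
\end{gather}
where the sum is over the $(a_i)\in(\ZZ/N)^I$ with $\sum_ia_i=1$. The summands are permuted by $g$, so only those for which $(a_i)$ is constant on the cycles of $g$ contribute to the trace.

The supertrace of a cyclic shift composed with a tensor product of even operators is the supertrace of the composite of those operators. (For the sign, note that if $v$ is odd then the shift acts on $v^{\otimes k}$ by $(-1)^{k-1}$, and $(-1)^F$ acts by $(-1)^k$.) So a cycle of length $k$ through $i$ contributes the factor
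\begin{gather}
\nu(g^k,i)^{a_i}\,Z(a^{-1}(a_i))(k\tau).
\end{gather}
By (\ref{eqn:switch}) the product of these factors vanishes unless every $a_i$ is $0$ or $1$. In that case the number of $1$s is congruent to $1$ modulo $N$ and is at most $N$. So $a_i=1$ for exactly one $i$, and this $i$ is fixed by $g$. It contributes $\sigma_i\nu(g,i)f(\tau)$, each other cycle of length $k$ contributes $f(k\tau)$, and the first tensor factor contributes $Z(\pi^{-1}(d_i))$.
\end{proof}

\subsection{Existence}\label{sec:sw:exist}

\begin{proposition}\label{prop:switch}
For every even $N\geq4$ there are switches of modulus $N$ and factor $1$, of both signs.
\end{proposition}

\begin{proof}
We begin by constructing switches with the factor $f:=u_2^2(t_1\cdots t_{N-2})^N$. Consider the vectors with coordinates
\begin{gather}\label{eqn:weak}
x_{j,l}=\frac{Nn_{j,l}+j+a-N/2}{\sqrt N}\qquad(1\leq j\leq N-2,\quad1\leq l\leq N),
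\end{gather}
where $a$ and the $n_{j,l}$ are integers. They form a coset $C=K+s$. Here $s$ is the vector with $a=0$ and all $n_{j,l}=0$, and $K$ is generated by $(\sqrt N\ZZ)^{N(N-2)}$ and $v:=N^{-1/2}(1,\dots,1)$. Both $s$ and $v$ pair integrally with $(\sqrt N\ZZ)^{N(N-2)}$, and we have $v^2=N-2$ and $\lab s,v\rab=1-\frac N2$. So $C$ is an even coset.

The only ambiguity in (\ref{eqn:weak}) is that we may add a multiple $kN$ to $a$ and subtract $k$ from every $n_{j,l}$. The number of coordinates is even. So $a\bmod N$ and $\sum n_{j,l}\bmod2$ are well-defined affine maps on $C$. For $\delta\in\{0,1\}$ define a signed coset
\begin{gather}
B^\delta:=\Bigl\{(x,k+\tfrac12)\in C\times(\ZZ+\tfrac12)\;\Big|\;k\equiv\delta a+\sum n_{j,l}\bmod2\Bigr\},
\end{gather}
and label it by $a$. Its sign function is $(-1)^k$. The sum of $q^{(k+1/2)^2/2}$ over the integers $k$ of either parity is $\sum_{k\geq0}q^{(k+1/2)^2/2}=\eta(2\tau)^2/\eta(\tau)$. So the part of $B^\delta$ with label $a$, where $0\leq a<N$, has
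\begin{gather}
Z=(-1)^{\delta a}u_2^2\prod_{j=1}^{N-2}t_{j+a}^N.
\end{gather}
If $a\geq2$ this vanishes, since it contains the factor $t_N$. If $a$ is $0$ or $1$ it equals $(-1)^{\delta a}f$, since $t_{N-1}=t_1$. So $B^\delta$ is a switch of sign $(-1)^\delta$ and factor $f$.

Next we use these switches to remove their own factor. Let the $c_d$ be as in Lemma \ref{lem:units}, and set $I:=\{d\in\ZZ/N\mid c_d\neq0\}$. This set depends only on $N$, so we may apply that lemma to $f^{-|I|-1}$. We obtain an even coset $S_0$ with a labelling $\pi:S_0\to\ZZ/N$ such that
\begin{gather}
f^{-|I|-1}=\sum_{i\in I}c_iZ(\pi^{-1}(i)).
\end{gather}
Apply Lemma \ref{lem:glue} to the trivial group, with $B_+=B^0$, $B_-=B^1$, $\sigma_i=c_i$ and $d_i=i$. The result is a signed coset $S$ with $Z(S)=f^{|I|}f^{-|I|-1}=f^{-1}$. The products $B^0\times S$ and $B^1\times S$, labelled by $a$, are the required switches.
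\end{proof}

%----------------------------------------------------------------------
\section{Moonshine Modules}\label{sec:moon}
%----------------------------------------------------------------------

We can now prove the results described in \S\ref{sec:intro}.

\subsection{Weight Zero}\label{sec:moon:zero}

\begin{theorem}\label{thm:general}
Let $G$ be a finite group, and let $(\phi_g)_{g\in G}$ be an integral family of index $M>0$. Then there are a positive definite integral lattice $\Lambda$, an irreducible canonically twisted $V_\Lambda$-module $V_S$, compatible actions of $G$ on $V_\Lambda$ and $V_S$, and a $G$-invariant current $\jmath\in\gt h$ of level $2M$, such that
\begin{gather}\label{eqn:general}
\tr\bigl(g(-1)^Fy^{J(0)}q^{L(0)-\frac c{24}}\big|V_S\bigr)=\phi_g(\tau,z)
\end{gather}
for all $g\in G$. The action of $G$ on $\gt h$ is faithful, and $J(0)$ has integer eigenvalues on $V_\Lambda$ and $V_S$.
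\end{theorem}

\begin{proof}
Take $S_0=K+s$, $\jmath$ and $w$ as in Proposition \ref{prop:even}. The function $w$ is periodic for some sublattice $K'$ of finite index in $K$. Set $D:=K/K'$ and $\pi(x):=x-s+K'$, and write $w_d\in R(G)$ for the value of $w$ on $\pi^{-1}(d)$. Then
\begin{gather}\label{eqn:wd}
\phi_g=\sum_{d\in D}w_d(g)Z(\pi^{-1}(d)).
\end{gather}
By Brauer's induction theorem, each $w_d$ is a sum of terms $\pm\operatorname{Ind}_H^G\xi$, where $\xi$ is a $1$-dimensional character of a subgroup $H$. To one $w_d$ we append the regular character twice, with opposite signs.

Let $I$ be the disjoint union of the sets $G/H$, one for each term of each $w_d$. For $i\in I$ let $\sigma_i$ be the sign of the corresponding term, and let $d_i$ be the corresponding $d$. The direct sum of the induced representations is a monomial representation on $\CC^I$, whose coefficients $\nu(g,i)$ are $|G|$-th roots of unity. The action of $G$ on $I$ is faithful, and
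\begin{gather}\label{eqn:brauer}
w_d(g)=\sum_{i=gi,\ d_i=d}\sigma_i\nu(g,i).
\end{gather}

Choose an even $N\geq\max\{4,|I|\}$ that is divisible by $|G|$ and $|D|$. Take switches of modulus $N$ and factor $1$ from Proposition \ref{prop:switch}, and construct $S$, $\Lambda$ and the actions of $G$ as in \S\ref{sec:sw:glue}. Then (\ref{eqn:general}) follows from Lemma \ref{lem:glue}, (\ref{eqn:wd}) and (\ref{eqn:brauer}). The eigenvalues of $J(0)$ are integers because $\lab\jmath,S_0\rab\subset\ZZ$.
\end{proof}

The twined K3 elliptic genera $Z^{(2)}_g$ of Mathieu moonshine are weak Jacobi forms of weight $0$ and index $1$ for congruence subgroups. Their coefficients are virtual characters of $M_{24}$ by \cite{Gan}. So they form an integral family, and we obtain the following.

\begin{corollary}\label{cor:K3}
There is a positive definite integral lattice $\Lambda$ such that $M_{24}$ acts faithfully on $V_\Lambda$, and compatibly on an irreducible canonically twisted module, with the trace (\ref{eqn:general}) equal to $Z^{(2)}_g$ for every $g\in M_{24}$.
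\end{corollary}

\subsection{Meromorphic Forms}\label{sec:moon:mero}

Let $X$ be any Niemeier root system, and let $m$ be its Coxeter number. Apply Theorem \ref{thm:general} to the family $(\phi^X_g)$ of Lemma \ref{lem:phi}, to obtain $V_\Lambda$, $V_S$ and $\jmath$. Set
\begin{gather}
\begin{split}
W^X&:=A(\gt e)\otimes V_\Lambda\otimes A^\vee(\gt b),\\
W^X_\tw&:=A(\gt e)_\tw\otimes V_S\otimes A^\vee(\gt b)_\tw.
\end{split}
\end{gather}
Give $W^X$ the tensor product Virasoro element, and let $G^X$ act on the middle factors. From now on $J(n)$ denotes the modes of the $G^X$-invariant current
\begin{gather}
\jmath^X:=\jmath+2m\jmath_{\gt b}.
\end{gather}
Its level is $2(m+2m^2)-4m^2=2m$. The simultaneous eigenspaces of $J(0)$ and $L(0)$ on $W^X_\tw$ are finite-dimensional, so for $g\in G^X$ we may define a formal series
\begin{gather}\label{eqn:psitilde}
\widetilde\psi^X_g:=\tr\bigl(gJ_{\gt e}(0)(-1)^Fy^{J(0)}q^{L(0)-\frac c{24}}\big|W^X_\tw\bigr).
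\end{gather}

\begin{theorem}\label{thm:mero}
For each of the twenty-three Niemeier root systems $X$, the super vertex operator algebra $W^X$ is simple, the canonically twisted module $W^X_\tw$ is irreducible, and $G^X$ acts faithfully and compatibly on both. For every $g\in G^X$, the series $\widetilde\psi^X_g$ is the Fourier expansion of $\psi^X_g$ in $\cD$.
\end{theorem}

\begin{proof}
The three factors of $W^X$ are simple, and the three factors of $W^X_\tw$ are irreducible, even as ungraded modules. They have countable dimension, so Schur's lemma and the density theorem give the same conclusions for the tensor products. The statements about $G^X$ follow from Theorem \ref{thm:general}. The trace (\ref{eqn:psitilde}) is the product of (\ref{eqn:cliff}), (\ref{eqn:general}), and (\ref{eqn:weyl}) with $k=2m$. So it converges absolutely in $\cD$, and its sum is
\begin{gather}
\eta(\tau)^2\cdot\phi^X_g(\tau,z)\cdot\frac{\eta(\tau)}{\vartheta(\tau,2mz)}=\psi^X_g(\tau,z),
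\end{gather}
by the definition of $\phi^X_g$.
\end{proof}

If $X$ is of pure type A then the poles of $\psi^X_g$ lie in $\ZZ\tau+\frac12\ZZ$. In that case $\widetilde\psi^X_g$ is also the expansion in the larger domain $0<-\Im(z)<\Im(\tau)$ that is used in \cite{DO}.

\subsection{Mock Modular Forms}\label{sec:moon:mock}

We can recover the $H^X_{g,r}$ themselves by using the freedom in the choice of $\Omega_g$. Set $\Omega'_{g;r,s}:=\Omega_{g;r,s}-\Omega_{g;r,-s}$ for $m<s<2m$, and $\Omega'_{g;r,s}:=0$ for $0\leq s\leq m$. These matrices satisfy (U1) and (U2), because $\theta^*_{-s}=-\theta^*_s$. In this subsection we define $\psi^X_g$, $W^X$ and $W^X_\tw$ using $\Omega'_g$.

Let $U^X$ be the kernel of $J(0)$ on $W^X$. It is a $G^X$-stable subalgebra that contains the Virasoro element, $\jmath_{\gt e}$, $\jmath^X$ and $\gt h$. Since the level of $\jmath^X$ is not zero, the eigenspace of $J(0)$ on $W^X_\tw$ with eigenvalue $r$ factors as $\mathcal H_r\otimes C_r$. Here $\mathcal H_r$ is the Fock module for the $J(n)$ on which $J(0)=r$, and $C_r$ is the subspace killed by the $J(n)$ with $n>0$. Likewise $U^X=\mathcal H_0\otimes C$, where $C$ is the commutant of $\jmath^X$. So
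\begin{gather}
U^X_r:=\mathcal H_0\otimes C_r
\end{gather}
is a canonically twisted $U^X$-module with a compatible action of $G^X$.

\begin{theorem}\label{thm:mock}
For each Niemeier root system $X$, the super vertex operator algebra $U^X$ is simple, and $G^X$ acts faithfully on it. Each non-zero $U^X_r$ is irreducible. For $0<r<m$ and $g\in G^X$ we have
\begin{gather}\label{eqn:mock}
\tr\bigl(gJ_{\gt e}(0)(-1)^Fq^{L(0)-\frac c{24}}\big|U^X_r\bigr)=H^X_{g,r}(\tau).
\end{gather}
\end{theorem}

\begin{proof}
An irreducible module for $W^X$, twisted or not, is spanned by the images of any one non-zero vector under single modes of elements of $W^X$. This is a standard consequence of associativity (cf.\ \cite{DM}). Comparing eigenvalues of $J(0)$, we see that each non-zero eigenspace is irreducible for $U^X$. So $U^X$ is simple, each non-zero $C_r$ is irreducible for $C$, and each non-zero $U^X_r$ is irreducible for $U^X$. The action of $G^X$ is faithful because $\gt h\subset U^X$.

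The lowest weight of $\mathcal H_r$ is $\frac{r^2}{4m}$. So, by Theorem \ref{thm:mero}, the left-hand side of (\ref{eqn:mock}) is $q^{-r^2/4m}$ times the coefficient of $y^r$ in the expansion of $\psi^X_g$ in $\cD$. The first sum in (\ref{eqn:psi}) contributes $H^X_{g,r}$ to this. It remains to show that $y^r$ does not occur in $T_{r-s}P_s\mu_{m,0}$ for $m<s<2m$.

If $(\tau,z)\in\cD$ and $0<r<m<s<2m$, then $z':=z+\frac{r-s}{2m}\tau$ satisfies $0<-\Im(z')<\Im(\tau)$. Set $y':=\ex(z')$. The coefficient in question is a power of $q$ times the coefficient of $(y')^s$ in the expansion of $\mu_{m,0}(\tau,z')$ in this strip. There the terms of $\mu_{m,0}$ with $k>0$ involve only powers $(y')^l$ with $l\geq2m$, and the terms with $k\leq0$ involve only those with $l\leq0$. So the coefficient is zero.
\end{proof}

\subsection{Pure Type A}\label{sec:moon:A}

Finally we explain why (\ref{eqn:psitilde}) has $g$ in place of the $g+g^{-1}$ of \cite{DO}. Consider a trace of the kind used there, on the tensor product of $A(\gt e)_\tw$ with any bigraded $G^X$-module. By (\ref{eqn:cliff}), each of its coefficients has the form $\alpha(g)+\alpha(g^{-1})$ for some $\alpha\in R(G^X)$.

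\begin{proposition}\label{prop:nogo}
Let $X=A_{m-1}^{\oplus d}$ with $m\notin\{7,13\}$. The constant term of $\psi^{(m)}_g$ in the domain $0<-\Im(z)<\Im(\tau)$ is not of the form $\alpha(g)+\alpha(g^{-1})$ for any $\alpha\in R(G^X)$. So no trace of that kind recovers $\psi^{(m)}_g$ for all $g\in G^X$.
\end{proposition}

\begin{proof}
The constant term of $\mu_{m,0}$ in this domain is $1$, and $H^X_{g,0}=0$. So the constant term of $\psi^{(m)}_g$ is $-\chi_g$, where $\chi$ is the Euler character of degree $d$. A virtual character of the form $\alpha+\overline\alpha$ has even degree, and contains each real-valued irreducible character with even multiplicity. For $m=2$, $\chi$ is the permutation character of $M_{24}$ on $24$ points, and contains the trivial character once. For $m\in\{3,4,5\}$, $\chi$ is real-valued and irreducible, by the character tables in \cite{UM}. In the remaining cases $m=9$ and $m=25$, the degree of $\chi$ is odd.
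\end{proof}

%----------------------------------------------------------------------
\end{document}
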